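\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,dsfont,lmodern,geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\one}{\mathds{1}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\dto}{\overset{\text{d}}{\longrightarrow}}

\begin{document}

\title{On mesoscopic eigenvalue counts of permutation matrices:\\ a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
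We consider Ewens permutation matrices, with or without independent uniform phases on their non-zero entries. A theorem of Bahier states that the number of eigenvalues in a mesoscopic arc is asymptotically Gaussian, and gives its asymptotic variance. We present a short self-contained proof. Once the cycle containing $1$ is set aside, a single counting identity yields both the variance and the Gaussian limit, with no coupling. The constants then come from a geometric sum. One of the original variance formulas, for matrices without phases and an irrational endpoint, turns out to be false for certain Liouville numbers. We find the missing term and determine exactly when it is negligible. All the other assertions are proved in their original generality.
\end{abstract}

\section{Introduction}

\subsection{Random permutation matrices}

Each cycle of length $j$ of a permutation contributes the $j$-th roots of unity to the spectrum of the associated \textbf{permutation matrix}. In a \textbf{modified permutation matrix}, whose non-zero entries are arbitrary points of the unit circle, each of these regular polygons is rotated. In both cases the number of eigenvalues in an arc is a sum over the cycles.

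Wieand used this description to obtain Gaussian fluctuations in fixed arcs for uniform permutations, first without modification \cite{W00} and then with it \cite{W03}. Ben Arous and Dang \cite{BD} treated general linear statistics under Ewens measures. Bahier \cite{B} considered \textbf{mesoscopic} arcs, which shrink to a point while remaining long compared with the mean spacing. His main theorem is the subject of this article.

The proof in \cite{B} has three parts. The variance is reduced to a deterministic sum, by means of identities for Ces\`aro numbers and an estimate on the covariances of the cycle counts. This sum is evaluated period by period, in three separate cases. Normality is then deduced from the Feller coupling \cite{ABT} and the Lindeberg--Feller theorem. The shortest alternative we know for the first and third parts is the one used for smooth mesoscopic statistics by Bahier and Najnudel \cite{BN}. It rests on the Feller coupling together with the $L^2$ estimate of \cite[Lemma 4.8]{BD}. Normal approximation for sums over cycles has also been studied in its own right, see Manstavi\v{c}ius \cite{M} and Zacharovas \cite{Za}.

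None of these results is used below. We proceed as follows.
\begin{itemize}
\item We discard the cycle containing $1$. The sum over the other cycles satisfies the Stein identity of a compound Poisson law \cite{BCL}, up to one explicit term. Testing this identity against $1$, $x$ and $\e^{itx}$ gives the variance and the Gaussian limit, for both ensembles and all $\theta$ at once. The last step is Tikhomirov's form \cite{T} of Stein's method \cite{S}.
\item We obtain all the constants from one application of Weyl's equidistribution argument \cite{We}, with logarithmic weights. Fourier analysis already appears in \cite{B}, on a single period, and in \cite{B20}. Applying it to all the periods together removes the need to compare them.
\item We evaluate the contribution of the short cycles. It can dominate the variance, and this is the source of the correction.
\end{itemize}

\subsection{Notations and main results}

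We write $\{x\}=x-\lfloor x\rfloor$, $\T=\mathbb{R}/\Z$ and $\|Z\|_2=(\E|Z|^2)^{1/2}$. Fix $\theta>0$. Let $\sigma_N\in\mathfrak{S}_N$ follow the Ewens measure, which gives to a permutation with $K$ cycles a probability proportional to $\theta^K$. Let $a_j$ be the number of $j$-cycles of $\sigma_N$. Take $z_1,\dots,z_N$ uniform on the unit circle, independent of each other and of $\sigma_N$, and set
\[(M_N)_{k,l}:=\one_{k=\sigma_N(l)},\qquad (\widetilde M_N)_{k,l}:=z_k\one_{k=\sigma_N(l)}.\]
Thus $\widetilde M_N$ is a random element of the wreath product $S^1\wr\mathfrak{S}_N$. For an arc $I=(\e^{2i\pi\alpha},\e^{2i\pi\beta}]$ with $0<\beta-\alpha\le 1$, let $X_N^I$ and $\widetilde X_N^I$ count, with multiplicity, the eigenvalues of $M_N$ and $\widetilde M_N$ in $I$. Finally, put
\[c(\alpha):=\begin{cases}\frac16&\text{if $\alpha$ is irrational,}\\[2pt] \frac16+\frac1{6q^2}&\text{if $\alpha=\frac pq$ in lowest terms.}\end{cases}\]

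\begin{theorem}\label{th:main}
Let $I=I_N=(\e^{2i\pi\alpha_N},\e^{2i\pi\beta_N}]$, where $\delta_N:=\beta_N-\alpha_N>0$ satisfies
\begin{equation}\label{eq:meso}
\delta_N\to0,\qquad N\delta_N\to\infty .
\end{equation}
\begin{enumerate}
\item For the modified matrices,
\[\Var(\widetilde X_N^I)\sim\frac\theta6\log(N\delta_N),\qquad \frac{\widetilde X_N^I-\E\widetilde X_N^I}{\sqrt{\Var(\widetilde X_N^I)}}\dto\mathcal N(0,1).\]
\item For the permutation matrices,
\[\frac{X_N^I-\E X_N^I}{\sqrt{\Var(X_N^I)}}\dto\mathcal N(0,1).\]
If moreover $\alpha_N=\alpha$ for all $N$, and $r_N$ is the least order of a root of unity in $I_N$, then
\begin{equation}\label{eq:true}
\Var(X_N^I)\sim\theta\big(c(\alpha)\log(N\delta_N)+\rho_N\big),\qquad\text{where }\rho_N:=\frac{\log(1/\delta_N)}{r_N}.
\end{equation}
\end{enumerate}
\end{theorem}

This differs from the main theorem of \cite{B} in two ways. First, the Gaussian limit in the second item is stated there only for constant $\alpha_N$. Second, \eqref{eq:true} is replaced there by
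\begin{equation}\label{eq:old}
\Var(X_N^I)\sim\theta c(\alpha)\log(N\delta_N),
\end{equation}
for all $\alpha$ and all sequences satisfying \eqref{eq:meso}. In that generality \eqref{eq:old} is false, and the next statement gives its exact range.

\begin{corollary}\label{cor}
Assume \eqref{eq:meso} and $\alpha_N=\alpha$. Then \eqref{eq:old} holds if and only if $\rho_N=o(\log(N\delta_N))$. In particular:
\begin{enumerate}
\item it holds for every sequence $(\delta_N)$ if $\alpha$ is rational, or irrational and not a Liouville number;
\item it holds for every $\alpha$ if $N\delta_N\ge N^\varepsilon$ for some $\varepsilon>0$ and all large $N$;
\item it fails for some irrational $\alpha$ when $\delta_N=(\log N)/N$.
\end{enumerate}
\end{corollary}

Section~\ref{sec:pre} sets up the two tools. Theorem~\ref{th:main} is proved in Section~\ref{sec:proof} and Corollary~\ref{cor} in Section~\ref{sec:cor}. The Appendix, on which nothing else depends, recovers the result of \cite{B} on several fixed arcs.

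\section{Preliminaries}\label{sec:pre}

\subsection{Sums over cycles}

Let $J$ be the length of the cycle of $\sigma_N$ containing $1$, and let $B_j:=a_j-\one_{J=j}$ count the other $j$-cycles. For a vector $b=(b_1,\dots,b_N)$ of non-negative integers, put $|b|:=\sum_j jb_j$ and $P(b):=\PP(B=b)$. Note that $J=N-|B|$. Let $e_j$ be the $j$-th unit vector.

\begin{lemma}\label{lem:count}
For all $b$ and $1\le j\le N$,
\begin{equation}\label{eq:shift}
(b_j+1)\,P(b+e_j)=\frac\theta j\,P(b)\,\one_{N-|b|>j}.
\end{equation}
Moreover, $\Lambda:=\sum_{j=J}^N\theta/j$ satisfies $\|\Lambda\|_2\le C:=\theta\sqrt{2+2\theta}$.
\end{lemma}

\begin{proof}
Let $|b|<N$. Write $1$ followed by $2,\dots,N$ in any order, and cut this word into cycles: first one of length $N-|b|$, then $b_1$ of length $1$, then $b_2$ of length $2$, and so on. Each permutation with $B=b$ arises from $\prod_j j^{b_j}b_j!$ of the $(N-1)!$ words, and it has $1+\sum_j b_j$ cycles. Hence $P(b)$ is proportional to
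\begin{equation}\label{eq:law}
\one_{|b|<N}\prod_{j=1}^N\frac{(\theta/j)^{b_j}}{b_j!},
\end{equation}
which gives \eqref{eq:shift}.

Summing \eqref{eq:shift} over $b$ shows that $\E B_j\le\theta/j$. By symmetry between the points, $N\PP(J\le j)$ is the mean number of points on cycles of length at most $j$. Thus $N\PP(J\le j)\le j+\sum_{k\le j}k\,\E B_k\le(1+\theta)j$, and
\[\E\Lambda^2=\theta^2\sum_{j,k\le N}\frac{\PP(J\le\min(j,k))}{jk}\le\frac{\theta^2(1+\theta)}N\sum_{j,k\le N}\frac1{\max(j,k)}\le C^2.\qedhere\]
\end{proof}

\begin{remark}
Formula \eqref{eq:law} is a variant of the classical conditioning relation \cite{ABT}, by which the $a_j$ are independent Poisson variables conditioned on $\sum_j ja_j=N$. Setting one cycle aside turns this equality into an inequality. This leaves room to add a cycle without changing $N$.
\end{remark}

\begin{proposition}\label{prop:clt}
For each $N$, let $(Y_{j,p})_{1\le j\le N,\,p\ge0}$ be random variables in $[-1,1]$, independent of each other and of $\sigma_N$, whose laws depend only on $j$ and $N$. Write $Y_j:=Y_{j,0}$ and
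\[Z_N:=\sum_{j=1}^N\sum_{p=1}^{a_j}Y_{j,p},\qquad v_N:=\sum_{j=1}^N\frac\theta j\,\E Y_j^2 .\]
Then $\sqrt{\Var(Z_N)}=\sqrt{v_N}+\cO_\theta(1)$. If $v_N\to\infty$, then $(Z_N-\E Z_N)/\sqrt{\Var(Z_N)}\dto\mathcal N(0,1)$.
\end{proposition}

\begin{proof}
Put $v:=v_N$ and
\[\mu:=\sum_{j=1}^N\frac\theta j\,\E Y_j,\qquad W_b:=\sum_{j=1}^N\sum_{p=1}^{b_j}Y_{j,p}-\mu,\qquad W:=W_B .\]
Let $g:\mathbb{R}\to\mathbb{C}$ be continuous. Since $Y_{j,0},Y_{j,1},\dots$ are exchangeable,
\[\E[(W_b+\mu)g(W_b)]=\sum_{j:\,b_j\ge1}b_j\,\E[Y_j\,g(W_{b-e_j}+Y_j)].\]
Multiply by $P(b)$, sum over $b$, and apply \eqref{eq:shift} to $b-e_j$. This gives
\[\E[(W+\mu)g(W)]=\sum_{j=1}^N\frac\theta j\,\E[Y_j\,g(W+Y_j)\one_{J>j}].\]
As $Y_j$ is independent of $W$, we can rewrite this as
\begin{equation}\label{eq:stein}
\E[Wg(W)]=\sum_{j=1}^N\frac\theta j\,\E\big[Y_j\big(g(W+Y_j)-g(W)\big)\big]-\E\sum_{j=J}^N\frac\theta j\,Y_j\,g(W+Y_j).
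\end{equation}
By Lemma~\ref{lem:count} and the Cauchy--Schwarz inequality, the last term has modulus at most $C\,\|\sup_{|y|\le1}|g(W+y)|\,\|_2$. We now make three choices of $g$.
\begin{itemize}
\item For $g(x)=1$ we get $|\E W|\le C$. Only one cycle was discarded, so $|Z_N-\mu-W|\le1$, and therefore $|Z_N-\E Z_N-W|\le C+2$. It is thus enough to study $W$.
\item For $g(x)=x$ we get $\big|\|W\|_2^2-v\big|\le C(\|W\|_2+1)$. Hence $\|W\|_2=\sqrt v+\cO_\theta(1)$, which proves the first claim.
\item Suppose that $v\to\infty$. Take $g(x)=\e^{itx/\sqrt v}$ and let $\varphi(t):=\E\,\e^{itW/\sqrt v}$. The left-hand side of \eqref{eq:stein} is $-i\sqrt v\,\varphi'(t)$. Since $|Y_j|^3\le Y_j^2$, the first sum on the right is
\[\varphi(t)\sum_{j=1}^N\frac\theta j\,\E\big[Y_j(\e^{itY_j/\sqrt v}-1)\big]=\varphi(t)\,(it\sqrt v+\eta),\qquad|\eta|\le\frac{t^2}2 .\]
So $|\varphi'(t)+t\varphi(t)|\le(C+t^2/2)/\sqrt v$, and the derivative of $\e^{t^2/2}\varphi(t)$ tends to $0$ uniformly on bounded sets. As $\varphi(0)=1$, we obtain $\varphi(t)\to\e^{-t^2/2}$. L\'evy's continuity theorem gives the second claim.\qedhere
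\end{itemize}
\end{proof}

\subsection{Logarithmic means}

The next lemma says that, for cycles longer than $1/\delta_N$, the two endpoints of the arc behave independently.

\begin{lemma}\label{lem:weyl}
Fix $\alpha\in\mathbb{R}$ and let $\delta=\delta_N$ satisfy \eqref{eq:meso}. Let $A$ be uniform on $[0,1)$ if $\alpha$ is irrational, and uniform on $\{0,\frac1q,\dots,\frac{q-1}q\}$ if $\alpha=\frac pq$ in lowest terms. Let $U$ be uniform on $[0,1)$ and independent of $A$. Then for every continuous $f$ on $[0,1]^2$,
\[\frac1{\log(N\delta)}\sum_{1/\delta<j\le N}\frac{f(\{j\alpha\},\{j(\alpha+\delta)\})}j\longrightarrow\E f(A,U).\]
\end{lemma}

\begin{proof}
Let $G$ be the closure of $\Z\alpha$ in $\T$. Let $\nu_N$ be the measure on $G\times\T$ obtained by placing a mass $1/(j\log(N\delta))$ at $(j\alpha,j(\alpha+\delta))$ for each $1/\delta<j\le N$. Its total mass tends to $1$.

Consider a character $\e^{2i\pi(kx+ly)}$, with $k,l\in\Z$, which is not identically $1$ on $G\times\T$. Set $t:=(k+l)\alpha+l\delta$. Sums of $\e^{2i\pi jt}$ over consecutive integers $j$ are bounded by $1/|\sin\pi t|$, so summation by parts gives
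\[\Big|\sum_{1/\delta<j\le N}\frac{\e^{2i\pi jt}}j\Big|\le\frac\delta{|\sin\pi t|}.\]
If $(k+l)\alpha\notin\Z$, this bound tends to $0$. If $(k+l)\alpha\in\Z$, then $l\ne0$ because the character is non-trivial, and the bound tends to $1/(\pi|l|)$. In both cases, after division by $\log(N\delta)$, the integral of the character against $\nu_N$ tends to $0$.

By density of the trigonometric polynomials, $\nu_N$ converges weakly to the Haar probability measure of $G\times\T$, which is the law of $(A,U)$. The function $f(\{x\},\{y\})$ is bounded and almost everywhere continuous on $G\times\T$ (note that $G$ is discrete when $\alpha$ is rational). Its integrals therefore converge.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

We drop the index $N$ from $\alpha_N,\beta_N,\delta_N$, and start from Wieand's description of the counts \cite{W00,W03}. The block of $\widetilde M_N$ attached to a $j$-cycle has characteristic polynomial $x^j-\e^{-2i\pi u}$, where $\e^{-2i\pi u}$ is the product of the $z_k$ along the cycle. Given $\sigma_N$, these products are independent and uniform. For $M_N$ we have $u=0$.

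The eigenvalues of the block which lie in $I$ correspond to the integers in $(j\alpha+u,j\beta+u]$. There are $j\delta+y_j(u)$ of them, where
\begin{equation}\label{eq:y}
y_j(u):=\{j\alpha+u\}-\{j\beta+u\}\quad\text{equals either}\quad-\{j\delta\}\quad\text{or}\quad1-\{j\delta\}.
\end{equation}
Since $\sum_j ja_j=N$, it follows that
\begin{equation}\label{eq:rep}
X_N^I=N\delta+\sum_{j=1}^Na_j\,y_j(0),\qquad\widetilde X_N^I\overset{\text{d}}=N\delta+\sum_{j=1}^N\sum_{p=1}^{a_j}y_j(U_{j,p}),
\end{equation}
where the $U_{j,p}$ are uniform on $[0,1)$, independent of each other and of $\sigma_N$. Both sums have the form required by Proposition~\ref{prop:clt}, so it only remains to estimate $v_N$.

\subsection{Limiting normality}

By \eqref{eq:y}, we have $|y_j(u)|\ge\min(\{j\delta\},1-\{j\delta\})$ for all $u$. Apply Lemma~\ref{lem:weyl} with $0$ in place of $\alpha$ and $f(x,y)=\min(y,1-y)^2$. For both ensembles we get
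\[v_N\ge\Big(\frac\theta{12}+o(1)\Big)\log(N\delta)\longrightarrow\infty .\]
Proposition~\ref{prop:clt} now gives the two Gaussian limits. It also shows that each variance is equivalent to the corresponding $v_N$.

\subsection{Variance}

\subsubsection{\texorpdfstring{Wreath product $S^1\wr\mathfrak S_N$}{Wreath product}}

For $U$ uniform on $[0,1)$, the variable $y_j(U)$ is centred. So \eqref{eq:y} gives
\begin{equation}\label{eq:h}
\E\,y_j(U)^2=h(j\delta),\qquad\text{where }h(x):=\{x\}(1-\{x\}).
\end{equation}
Since $h(j\delta)\le j\delta$, the indices $j\le1/\delta$ contribute at most $\theta$ to $v_N$. For the other indices we use Lemma~\ref{lem:weyl}, again with $0$ in place of $\alpha$, and find
\[v_N\sim\theta\log(N\delta)\int_0^1y(1-y)\,\mathrm dy=\frac\theta6\log(N\delta).\]

\subsubsection{\texorpdfstring{Symmetric group $\mathfrak S_N$}{Symmetric group}}

Here $\alpha$ is fixed. By Lemma~\ref{lem:weyl},
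\[\frac1{\log(N\delta)}\sum_{1/\delta<j\le N}\frac{y_j(0)^2}j\longrightarrow\E(A-U)^2=\frac1{12}+\Var(A)+\Big(\E A-\frac12\Big)^2 .\]
The limit is $\frac16$ for irrational $\alpha$, and $\frac1{12}+\frac{q^2-1}{12q^2}+\frac1{4q^2}$ for $\alpha=\frac pq$. In both cases it equals $c(\alpha)$. The following estimate for the short cycles then gives \eqref{eq:true}, and completes the proof of Theorem~\ref{th:main}.

\begin{lemma}\label{lem:short}
Let $0<\delta=\beta-\alpha\le1$, and let $m/r$ be a fraction in $(\alpha,\beta]$ with least denominator $r\ge1$. Then, with an absolute implied constant,
\[\sum_{j\le1/\delta}\frac{y_j(0)^2}j=\frac{\log(1/\delta)}r+\cO(1).\]
\end{lemma}

\begin{proof}
For $j\le1/\delta$, the number $n_j$ of integers in $(j\alpha,j\beta]$ is $0$ or $1$. Hence $y_j(0)^2=(n_j-j\delta)^2=n_j+\cO(j\delta)$, and our sum equals $\sum_{j\le1/\delta}n_j/j+\cO(1)$.

The multiples of $r$ have $n_j=1$. Since $r\le\lceil1/\delta\rceil\le2/\delta$, they contribute
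\[\frac1r\sum_{k\le1/(r\delta)}\frac1k=\frac1r\Big(\log\frac1{r\delta}+\cO(1)\Big)=\frac{\log(1/\delta)}r+\cO(1).\]

Let $j_1<j_2<\cdots$ be the other indices $j\le1/\delta$ with $n_j=1$. They all exceed $r$. If $j$ is one of $j_1,\dots,j_k$, then $(\alpha,\beta]$ contains a fraction $m'/j\ne m/r$, so that
\[0<|mj-m'r|<\delta rj_k .\]
This leaves at most $2\delta rj_k$ values for the integer $mj-m'r$. As $\gcd(m,r)=1$, each value determines $j$ modulo $r$, and so comes from at most $\lceil j_k/r\rceil\le2j_k/r$ of these indices. Therefore $k\le4\delta j_k^2$, and
\[\sum_k\frac1{j_k}\le2\sqrt\delta\sum_{k\le1/\delta}\frac1{\sqrt k}\le4.\qedhere\]
\end{proof}

\begin{remark}
For $\alpha=p/q$ the first paragraph of this proof is enough: $n_j=0$ for $j<1/(q\delta)$, so the sum is bounded. In \cite{B} the irrational case is handled by analogy with the modified ensemble, where the indices $j\le1/\delta$ also have a bounded contribution. This is the step at which $\rho_N$ is lost. It reflects the multiplicity of a single eigenvalue, $\e^{2i\pi m/r}$, which is shared by all cycles whose length is divisible by $r$.
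\end{remark}

\section{Proof of Corollary \ref{cor}}\label{sec:cor}

The equivalence follows at once from \eqref{eq:true}. We check the three particular cases.
\begin{enumerate}
\item If $\alpha$ is rational, or irrational and not Liouville, there are $\gamma,\kappa>0$ such that $m/r-\alpha\ge\gamma r^{-\kappa}$ for every fraction $m/r>\alpha$. Then $\delta_N\ge\gamma r_N^{-\kappa}$, so $\rho_N\le(\kappa\log r_N-\log\gamma)/r_N$ is bounded.

\item The arc $I_N$ shrinks to its excluded endpoint, so it eventually avoids any given root of unity. Thus $r_N\to\infty$. On the other hand, $\log(1/\delta_N)\le\log N\le\varepsilon^{-1}\log(N\delta_N)$ for large $N$.

\item Define
\[q_1:=2,\qquad q_{k+1}:=2^{q_k^2},\qquad\alpha:=1-\sum_{k\ge1}\frac1{q_k}.\]
The binary expansion of $1-\alpha$ is not eventually periodic, so $\alpha$ is irrational. Take $N=q_{k+1}$. The fraction $1-\sum_{l\le k}1/q_l$ has denominator $q_k$, and it exceeds $\alpha$ by a positive amount which is at most $2/N\le\delta_N$. Hence $r_N\le q_k=\sqrt{\log_2N}$. Along this subsequence,
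\[\rho_N\ge(1+o(1))\sqrt{\log2\cdot\log N},\qquad\text{whereas}\qquad\log(N\delta_N)=\log\log N .\]
So \eqref{eq:old} fails.\qed
\end{enumerate}

\section*{Appendix}

Let $I_k=(\e^{2i\pi\alpha_k},\e^{2i\pi\beta_k}]$, $1\le k\le m$, be fixed arcs with $0<\beta_k-\alpha_k<1$. With $h$ as in \eqref{eq:h}, define
\begin{align*}
c_{k,l}&:=\lim_{N\to\infty}\frac1N\sum_{j=1}^N(\{j\alpha_k\}-\{j\beta_k\})(\{j\alpha_l\}-\{j\beta_l\}),\\
\widetilde c_{k,l}&:=\lim_{N\to\infty}\frac1{2N}\sum_{j=1}^N\big(h(j\beta_k-j\alpha_l)+h(j\alpha_k-j\beta_l)-h(j\alpha_k-j\alpha_l)-h(j\beta_k-j\beta_l)\big).
\end{align*}
The following result is in \cite{B}, and goes back to \cite{W00,W03} for $\theta=1$.

\begin{proposition}
These limits exist, and $c_{k,k},\widetilde c_{k,k}>0$. We have $\Var(X_N^{I_k})\sim c_{k,k}\theta\log N$ and
\[\Big(\frac{X_N^{I_k}-\E X_N^{I_k}}{\sqrt{\theta\log N}}\Big)_{1\le k\le m}\dto\mathcal N\big(0,(c_{k,l})\big).\]
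The same holds with $\widetilde X$ and $\widetilde c$ in place of $X$ and $c$.
\end{proposition}

\begin{proof}
We use the Kronecker--Weyl theorem \cite{We}: the multiples of a point of a torus are equidistributed in the closed subgroup that they generate. Apply it to $(\alpha_1,\beta_1,\dots,\alpha_m,\beta_m)\in\T^{2m}$. On the subgroup, each coordinate is either locally constant or uniformly distributed on $\T$, so its fractional part is almost everywhere continuous. Since $h$ is continuous, all the limits exist.

Let $Y_j^{(k)}$ be the variable $y_j(0)$, or $y_j(U)$ in the modified case, attached to the arc $I_k$. The same $U$ serves for all $k$, and \eqref{eq:rep} holds jointly for the $m$ arcs. The Ces\`aro limit of $\E[Y_j^{(k)}Y_j^{(l)}]$ is $c_{k,l}$ in the first case. It is $\widetilde c_{k,l}$ in the second, by \eqref{eq:h} and polarization. For $k=l$ it is positive, because $|Y_j^{(k)}|$ is at least the distance from $j(\beta_k-\alpha_k)$ to $\Z$.

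Now let $\sum_k|t_k|\le1$, and apply Proposition~\ref{prop:clt} with $Y_j=\sum_kt_kY_j^{(k)}$. Summation by parts gives $v_N/(\theta\log N)\to Q$, where $Q:=\sum_{k,l}t_kt_lc_{k,l}$, with $\widetilde c$ in the modified case. Hence $\Var(Z_N)/(\theta\log N)\to Q$, and $(Z_N-\E Z_N)/\sqrt{\theta\log N}$ converges in law to $\mathcal N(0,Q)$. (If $Q=0$, this follows from the variance estimate.) The Cram\'er--Wold device concludes the proof.
\end{proof}

\end{document}
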